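\documentclass[prl,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ran}{\rangle}
\newcommand{\lan}{\langle}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Generic quantum circuits are efficiently contractable\\
if and only if they produce little entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum circuit that can be efficiently simulated by tensor
contraction is known to produce little entanglement. We determine
exactly how much entanglement each circuit layout can produce, and
prove the converse for almost every choice of gates: the contraction
complexity of the circuit lies between the Schmidt-rank width of its
output and three times that width. Both constants are optimal. The two
quantities stay within a constant factor when the two-qubit gates are
any fixed entangling gates and only the single-qubit gates are generic,
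and also when the output of a generic circuit may first be disentangled
by any Clifford operation.
\end{abstract}

\maketitle

Much of what is known about the origin of quantum speed-ups comes from
finding out which quantum computations a classical computer can
reproduce. Two techniques account for many such results. The first
follows the state of the computer, storing it as a matrix product state
\cite{vidal} or a tree tensor network (TTN) \cite{shi,briegel}. It
succeeds as long as the Schmidt ranks across the edges of the tree are
polynomial in the number of qubits $n$. The second, introduced by
Markov and Shi \cite{markov}, contracts the circuit as a tensor
network. Its cost depends only on the layout of the circuit, that is,
on which gates are wired to which.

Yoran \cite{yoran} connected the two techniques by proving that every
state produced by an efficiently contractable circuit has an efficient
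TTN representation. He showed that the techniques are equivalent for
measurement based computation on graph states of bounded degree, but
observed that for circuits the implication cannot be reversed, since a
classical reversible circuit creates no entanglement however it is
wired. Later work gave further upper bounds on TTN bond dimensions in
terms of the underlying graph \cite{seitz,caro}, and methods that
outperform contraction when the gates have special algebraic structure
\cite{cheng,kuyanov,codsi}. It is also known that, for a given
bipartition, the Schmidt rank of a generic network is set by a minimal
cut \cite{cui,nahum}. These results do not say whether a layout can be
hard to contract and yet be unable to produce much entanglement. For
general tensor networks this does happen, as an arbitrarily complicated
network may have just two open indices. The argument for graph states
does not settle the matter for circuits, because a graph state has a
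qubit at every vertex while a circuit may have far more gates than
qubits.

In this work we show that no such layout exists. We first find the
exact maximum of the entanglement that a layout can produce, which
sharpens the bound of \cite{yoran}, and see that almost all gates
attain it. We then prove that this maximum determines the contraction
complexity up to a factor of three, and that the factor cannot be
improved. Finally we extend the converse to fixed entangling gates, to
TTNs augmented by Clifford operations, and to approximate TTNs on a
tree chosen from the layout alone.

Let us first recall how entanglement is measured in the TTN method. All
our trees are rooted and binary. Given a tree $T$ whose leaves are the
qubits, let $A_u$ be the set of leaves below a node $u$. A TTN on $T$
has a tensor at each internal node, with one index for each edge at
that node, and the edges at the leaves carry the values of the qubits.
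Write $\chi_A(\psi)$ for the Schmidt rank of a state $|\psi\ran$
between a set $A$ of qubits and the rest. In a TTN for $|\psi\ran$ the
edge above $u$ must have dimension at least $\chi_{A_u}(\psi)$, and
these dimensions suffice \cite{shi,briegel}. The Schmidt-rank width
\begin{equation}
 \chi_{wd}(\psi)=\min_T\,\max_{u\in T}\,\log_2\chi_{A_u}(\psi)
\end{equation}
is thus the logarithm of the smallest bond dimension on any tree.

Let us now turn to contraction. A layout is a directed acyclic graph
$G$, with vertex set $V$, that has a vertex for each input, gate and
output, and an edge for each segment of wire between them. We identify
the set $Q$ of output vertices with the qubits. The inputs are
$|0\ran$, the gates may act on any number of qubits, and $|\psi\ran$
denotes the output state. We assume that every qubit takes part in some
gate on two or more qubits, as other qubits can be ignored. For
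$X\subseteq V$ let $L(X)$ be the number of edges with exactly one end
in $X$. A contraction scheme is a tree whose leaves are all the
vertices of $G$. An internal node stands for the tensor obtained by
contracting the set $X$ of vertices below it, which has $L(X)$ indices.
As in \cite{yoran}, the contraction complexity $cc(G)$ is the minimum,
over all schemes, of the largest $L(X)$ at an internal node. (Counting
the leaves as well gives the carving width of $G$, see \cite{ogorman}.)
A circuit with poly$(n)$ gates of bounded size is efficiently
contractable when $cc(G)=O(\log n)$.

The two notions are linked by the minimal cut of a set $A\subseteq Q$
and by the width built from it,
\begin{equation}
 m(A)=\min_{X\cap Q=A}L(X),\quad
 \mu(G)=\min_T\,\max_{u\in T}\,m(A_u),
\end{equation}
where $T$ ranges over trees with leaves $Q$. Note that
$m(A)=m(Q\setminus A)\le|A|$, and that $m(\{q\})=1$ for every qubit $q$
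by our assumption. We say that a statement holds for {\it generic}
gates if it holds with probability one when the gates are drawn
independently from the Haar measure. We shall show that for every
layout
\begin{equation}
 \chi_{wd}(\psi)\le\mu(G), \label{exact}
\end{equation}
with equality for generic gates, and that
\begin{equation}
 \mu(G)\le cc(G)\le 3\mu(G). \label{graph}
\end{equation}

We begin with \eqref{exact}. If $X\cap Q=A$, then fixing the indices on
the edges that leave $X$ splits the network into a vector on $A$ and a
vector on the other qubits. Hence $\chi_A(\psi)\le 2^{m(A)}$, whatever
matrices are placed at the gates, and the inequality follows. The state
at an intermediate time is the output obtained when the later gates are
replaced by identities. So a single tree, depending only on $G$, gives
bond dimension at most $2^{\mu(G)}$ throughout the computation.

For the equality we use a standard principle. Let $K$ be a fixed linear
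map from the $n$ qubits to a bipartite system, and let some or all of
the gates vary. {\it For generic unitary values of these gates the
Schmidt rank of $K|\psi\ran$ is at least as large as for any complex
matrices put in their place.} Indeed, a minor of the coefficient matrix
of $K|\psi\ran$ is a polynomial in the entries of the gates. Writing
each gate as $e^{iH}$ turns it into an entire function of the entries
of the matrices $H$. If this function vanishes for all Hermitian $H$
then it vanishes for all $H$, so the polynomial vanishes on all
invertible matrices and is zero. A nonzero minor is therefore a nonzero
real analytic function on a product of unitary groups, and vanishes
only on a closed set of measure zero. The principle can be applied to
countably many maps $K$ at once.

We now choose suitable matrices by the construction of \cite{cui}.
Menger's theorem gives $m(A)$ edge-disjoint paths from $A$ to
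$Q\setminus A$, if the directions of the edges are ignored. At each
gate place a Kronecker delta on every pair of edges used by the same
path, and the vector $|0\ran$ on every unused edge. The result, which
we call the {\it path state} of $A$, has a Bell pair on the two ends of
each path and $|0\ran$ on all other qubits. Its Schmidt rank across $A$
is $2^{m(A)}$. Generic gates thus satisfy $\chi_A(\psi)=2^{m(A)}$ for
all $A$, and give equality in \eqref{exact}.

Let us now prove \eqref{graph}. Take an optimal contraction scheme,
delete the leaves outside $Q$, and suppress the nodes that no longer
branch. We obtain a tree on $Q$ in which each internal node has
$A_u=X\cap Q$ for a set $X$ formed by the scheme, so that
$m(A_u)\le cc(G)$. At a leaf $m(A_u)=1$. Also $cc(G)\ge1$, because the
first set formed has two vertices and every component of $G$ has more.
This proves the first inequality.

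For the second we must turn a tree $T$ on the outputs into a
contraction scheme for the whole circuit. We first cut the circuit into
pieces by an uncrossing argument of the kind used in \cite{gomory}.
Counting edges shows that for all $X,Y\subseteq V$
\begin{align}
 L(X\cap Y)+L(X\cup Y)&\le L(X)+L(Y), \label{sub}\\
 L(X\setminus Y)+L(Y\setminus X)&\le L(X)+L(Y). \label{pos}
\end{align}
For each node $u$ put $k_u=m(A_u)$, and among the sets with
$X\cap Q=A_u$ and $L(X)=k_u$ let $X_u$ be one with the fewest vertices.
Then $X_u=\{q\}$ at a leaf $q$, and $X_u=V$ at the root. Let $v$ and
$w$ be the children of $u$. The sets $X_v\cup X_u$ and $X_v\cap X_u$
meet $Q$ in $A_u$ and $A_v$ respectively. So
$L(X_v\cup X_u)\ge k_u$, and \eqref{sub} gives
$L(X_v\cap X_u)\le k_v$. By the choice of $X_v$ this forces
$X_v\subseteq X_u$, and likewise $X_w\subseteq X_u$. In the same way
\eqref{pos} gives $L(X_v\setminus X_w)\le k_v$, so $X_v$ and $X_w$ are
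disjoint. The pieces
$$
 P_u=X_u\setminus(X_v\cup X_w)
$$
therefore partition $V\setminus Q$. An edge that leaves $P_u$ enters
$X_v$, enters $X_w$ or leaves $X_u$, and hence
\begin{equation}
 L(P_u)\le k_u+k_v+k_w. \label{piece}
\end{equation}

In a general tensor network a piece with a small boundary could be very
hard to contract. In a circuit it cannot, because every qubit that
passes through the piece has to leave it on its way to an output. To be
precise, list the vertices of $G$ in an order compatible with the
directions of the edges. Let $P\subseteq V\setminus Q$, let $P'$ be an
initial segment of $P$ in this order, and put $R=P\setminus P'$. Every
vertex of $R$ has at least as many outgoing as incoming edges, so at
least as many edges are directed out of $R$ as into it. None of them is
directed from $R$ to $P'$. The number of edges between $P'$ and $R$ is
thus at most the number between $R$ and $V\setminus P$. Adding the
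edges between $P'$ and $V\setminus P$ to both counts gives
\begin{equation}
 L(P')\le L(P). \label{prefix}
\end{equation}

The scheme now proceeds from the leaves of $T$ to its root. At a node
$u$ we contract $P_u$ on its own, one vertex at a time in the above
order. By \eqref{piece} and \eqref{prefix} no tensor formed in this way
has more than $k_u+k_v+k_w$ indices. We then join $X_v$ to $X_w$, which
gives at most $k_v+k_w$ indices, and join the result to $P_u$ (if it is
not empty), which gives $X_u$ with $k_u$ indices. Taking a tree that
attains $\mu(G)$ completes the proof of \eqref{graph}. Together with
\eqref{exact} we have our main result: for every layout and for generic
gates
\begin{equation}
 \chi_{wd}(\psi)\le cc(G)\le 3\chi_{wd}(\psi). \label{main}
\end{equation}
In particular, a family of layouts with polynomially many gates of
bounded size is efficiently contractable if and only if its output has
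an efficient TTN representation for every choice of gates.

Two consequences are worth noting. The first is that the smallest TTN
of a generic output, on any tree $T$, is a partial contraction of the
circuit. Give the node $u$ the tensor of $P_u$, multiplied by a
Kronecker delta for each edge that runs directly between two of $X_v$,
$X_w$ and $V\setminus X_u$. This is a TTN for $|\psi\ran$ with bond
dimensions $2^{k_u}$, which are the generic Schmidt ranks. If its
largest tensor has $M$ entries and the circuit has $N$ gates of bounded
size, then by \eqref{piece} and \eqref{prefix} all its tensors are
computed in $O(NM)$ arithmetic operations once the cuts are known. The
second concerns the suggestion of \cite{markov} that circuits might be
restructured to make contraction cheaper. The left inequality of
\eqref{main} holds for all gates, so any circuit with the same output
state as a generic circuit on $G$ has contraction complexity at least
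$cc(G)/3$.

Both constants in \eqref{main} are optimal, even for nearest neighbor
gates on a line. Consider $d$ consecutive staircases, where staircase
$t$ applies gates $g_{t,1},\ldots,g_{t,n-1}$ in this order and
$g_{t,i}$ acts on qubits $i$ and $i+1$. The staircases are disjoint
paths in $G$, and each of them meets the wire of every qubit.

Suppose first that $n=3k$ and $d=3n$. A tree with three subtrees of $k$
qubits shows that $\mu(G)\le k$. If $L(X)<n$, then some wire has no cut
edge and at most $n-1$ staircases have one. All other staircases lie on
the same side of the cut as that wire. So $X$ either contains all but
at most $n-1$ staircases, or meets at most $n-1$ of them. Single
vertices meet at most $n-1$ staircases and $V$ meets more. In any
scheme, consider a smallest set that meets more than $n-1$ staircases.
It meets at most $2n-2$ of them, so it satisfies neither alternative
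and has $L\ge n$. Hence $cc(G)=3\mu(G)=n$.

Suppose next that $n\ge3d$. Every tree on $Q$ has a node with
$n/3\le|A_u|\le2n/3$. If $X\cap Q=A_u$ and $L(X)<d$, some staircase
lies on one side of the cut. At least $d$ outputs lie on the other
side, and the wire of each of them is cut, a contradiction. So
$\mu(G)\ge d$. Now merge every input and output with its adjacent gate,
and add the gates one at a time in order of increasing $i+t$, breaking
ties by increasing $t$. Each step cuts at most one edge of each
staircase, one edge of each of the wires $1$ and $n$, and one of the
remaining edges, which join $g_{t,i}$ to its immediate successor
$g_{t+1,i-1}$. Hence $cc(G)\le d+3\le\mu(G)+3$.

So far all the gates were generic. In practice the two-qubit gates are
usually fixed and only the single-qubit gates are tunable. Let $G$
consist of two-qubit gates, and fix each of them to be any unitary that
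is not a product of single-qubit gates or such a product followed by a
swap. Place a generic single-qubit gate on every edge. These gates can
be absorbed by their neighbors, so the layout is unchanged. We claim
that $\log_2\chi_A(\psi)\ge m(A)/2$ for all $A$, and therefore
\begin{equation}
 \chi_{wd}(\psi)\le cc(G)\le 6\chi_{wd}(\psi). \label{fixed}
\end{equation}

Let $p$ be the largest number of vertex-disjoint paths from $A$ to
$Q\setminus A$. By the vertex form of Menger's theorem, some set $Z$ of
$p$ vertices meets every path from $A$ to $Q\setminus A$. Let $X$
consist of $A$ and all vertices reachable from $A\setminus Z$ without
entering $Z$, and let $X'=X\cup(Z\setminus Q)$. Both sets meet $Q$
exactly in $A$. In the sum $L(X)+L(X')$ an edge at an output in $Z$ is
counted at most twice. Any other edge that is counted has an end in
$Z\setminus Q$ and is counted once. As no degree exceeds four,
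$2m(A)\le L(X)+L(X')\le4p$.

It remains to find single-qubit matrices that give Schmidt rank $2^p$.
Put the identity on the edges of the $p$ paths and a matrix
$|a\ran\lan b|$ on every other edge. This caps each unused leg of each
vertex with a vector, and these vectors can be chosen independently.
For vertices off the paths we choose them to give nonzero factors. A
gate on a path becomes a $2\times2$ matrix, which can be made
invertible. This is a case of a lemma of Popescu and Rohrlich
\cite{popescu}, and can be seen as follows. Cap the two unused legs
with $(1,x)$ and $(1,y)$. If the determinant vanishes for all $x$ and
$y$, unique factorization in $\mathbb C[x,y]$ makes the matrix an outer
product of two polynomial vectors. Its entries have degree at most one
in each variable, so each variable occurs in at most one of the two
vectors. The gate is then a tensor product across some bipartition of
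its four legs. Unitarity rules out separating one leg from the others,
or the inputs from the outputs, and the two remaining bipartitions give
the gates that we excluded. So each path can be made to carry a pair of
Schmidt rank two, and the principle above proves the claim. The
single-qubit gates satisfying the claim form an open dense set. It
therefore also holds for some circuit in which they are all words in a
given finite universal gate set.

Let us now consider a stronger representation, in which a Clifford
operation removes as much entanglement as possible and only what
remains is stored in a tensor network \cite{masot,qian}. This can give
exponential savings, and its limitations have been established for
particular families of states \cite{limits,shao}. We show that on every
layout it saves at most a constant factor in the exponent for generic
gates. Namely, for generic gates, for any number of ancillas and any
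Clifford unitary $C$, which may depend on the gates, the state
$|\Psi\ran=C|\psi\ran|0\cdots0\ran$ satisfies
\begin{equation}
 cc(G)\le3\mu(G)\le27\,\chi_{wd}(\Psi). \label{cliff}
\end{equation}
The idea is that a bipartition of $|\Psi\ran$ with little entanglement
must be close to a bipartition of the original qubits.

Label the Pauli operators on $Q$, up to phases, by vectors in
$\mathbb F_2^{2n}=\bigoplus_{q}E_q$, where $E_q$ is the plane belonging
to qubit $q$. For a set $A$ of qubits, let $\omega_A(x,y)$ be $1$ if
the restrictions of $x$ and $y$ to $A$ anticommute and $0$ otherwise.
This is an alternating bilinear form of rank $2|A|$. If a stabilizer
state has stabilizer space $\Lambda$, the rank of $\omega_A$ on
$\Lambda$ is $2\log_2\chi_A$ \cite{fattal}. For a set $B$ of the qubits
of $|\Psi\ran$ define an alternating form on $\mathbb F_2^{2n}$ by
$\beta_B(x,y)=\omega_B(x^C,y^C)$. Here $x^C$ labels the conjugate by
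$C$ of the operator $x$, extended by the identity on the ancillas.

Put $s=\chi_{wd}(\Psi)$, fix a tree that attains it, and let $B$ be the
set of leaves below one of its nodes. Every path state and every
product state is the output of $G$ for some complex matrices at the
gates (for a product state take every gate to be a product of vectors).
There are only countably many pairs $(C,B)$, so our principle applies
to all of them. If one of these states replaces $|\psi\ran$, the
Schmidt rank of $|\Psi\ran$ across $B$ is thus at most $2^s$. It
follows that
\begin{equation}
 \rk\,(\beta_B|_\Lambda)\le2s \label{test}
\end{equation}
whenever $\Lambda$ is the stabilizer space of a path state or of a
product stabilizer state.

We claim that there is a set $\hat B\subseteq Q$ with
\begin{equation}
 \rk\,(\beta_B-\omega_{\hat B})\le6s. \label{round}
\end{equation}
Choose a largest set $J\subseteq Q$, possibly empty, for which there
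are nonzero vectors $x_j\in E_j$, $j\in J$, such that $\beta_B$ is
nondegenerate on their span $E$. These vectors stabilize a product
state, so $|J|\le2s$ by \eqref{test}. Let $\pi$ be the projection onto
$E$ along its $\beta_B$-orthogonal complement. Then
$$
 \beta_B(x,y)=\beta_B(\pi x,\pi y)+\beta'(x,y),
$$
where the first term has rank $|J|$ and
$\beta'(x,y)=\beta_B(x-\pi x,y-\pi y)$ vanishes if either argument is
in $E$. For distinct $i,j\notin J$ the form $\beta'$ vanishes on
$E_i\times E_j$, since otherwise both $i$ and $j$ could be added to
$J$. On a single plane $E_i$ an alternating form is either zero or
$\omega_{\{i\}}$. Let $\hat B$ be the set of $i\notin J$ for which
$\beta'$ is nonzero on $E_i$. Then $\beta'-\omega_{\hat B}$ restricts
to zero on $E\oplus\bigoplus_{i\notin J}E_i$. This subspace has
codimension $|J|$, so the form has rank at most $2|J|$, and
\eqref{round} follows. At the root $\beta_B=\omega_Q$, and we take
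$\hat B=Q$.

The sets $\hat B$ nearly form a tree of small cuts. On the stabilizer
space of the path state of $\hat B$ the form $\omega_{\hat B}$ has rank
$2m(\hat B)$, so \eqref{test} and \eqref{round} give $m(\hat B)\le4s$.
At a leaf $\beta_B$ has rank at most two, so $|\hat B|\le3s+1$. At a
node with children $B_1$ and $B_2$ we have
$\beta_B=\beta_{B_1}+\beta_{B_2}$. If $D$ is the symmetric difference
of $\hat B$, $\hat B_1$ and $\hat B_2$, then $\omega_D$ has rank at
most $18s$, and hence
\begin{equation}
 \hat B\subseteq\hat B_1\cup\hat B_2\cup D,\qquad|D|\le9s. \label{near}
\end{equation}

To finish we use the duality between trees and tangles
\cite{robertson,geelen}. The function $m$ is symmetric and integer
valued, vanishes on the empty set, and is submodular by \eqref{sub}.
For such a function, with width $\mu$ defined as above, the duality
theorem provides a family of subsets of $Q$, called small, with three
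properties. If $m(A)<\mu$ then $A$ or its complement is small. No three
small sets cover $Q$. No set $Q\setminus\{q\}$ is small. It follows
that a set with $m(A)<\mu$ that is covered by two small sets is itself
small. Since $m(A)\le|A|$, induction then shows that every set with
fewer than $\mu$ elements is small.

Suppose that $\mu>9s$. At a leaf $\hat B$ is small, because for $s\ge1$
it has at most $9s$ elements, while for $s=0$ the bounds $|\hat B|\le1$
and $m(\hat B)=0$ make it empty. If $\hat B_1$ and $\hat B_2$ are small
then so is their union, whose minimal cut is at most $8s$. The set $D$
is small too, and so $\hat B$ is small by \eqref{near}. On reaching the
root we find that $Q$ is small, which is impossible. Thus $\mu\le9s$,
which proves \eqref{cliff}.

The bounds above concern exact representations. Truncating small
Schmidt coefficients does not avoid the exponential cost either, if the
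tree is chosen as a contraction scheme is, from the layout alone. Let
$G$ consist of Haar random two-qubit gates, fix a tree $T$, and let $F$
be the largest squared overlap of $|\psi\ran$ with a normalized TTN on
$T$ of bond dimension $\chi$. Then
\begin{equation}
 \mathbb E\,F\le\sqrt{\chi\,(4/5)^{cc(G)/3}}. \label{approx}
\end{equation}
To see this we use the known recursion for the average purity
\cite{hamma,nahum2}. The purity $\tr\rho_A^2$ is the expectation value,
in two copies of $|\psi\ran$, of the operator $S_A$ that swaps the two
copies of $A$. We pull $S_A$ back through the gates, starting from the
last one. It is unchanged by a gate on a pair $e$ of qubits unless
exactly one of them is in $A$, and in that case the Haar average
replaces it by $\frac25(S_{A\cup e}+S_{A\setminus e})$. On the product
input every swap has expectation one. So the average purity is the mean
of $(4/5)^\tau$, where a fair coin chooses between the two terms at
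each such gate and $\tau$ is the number of tosses. Given the tosses,
let $X$ consist of the outputs in $A$, the gates whose qubits are in
the current set just after the gate is treated, and the inputs in the
final set. Each toss cuts exactly one outgoing edge of its gate and no
other edge is cut, so $\tau=L(X)\ge m(A)$. Hence
$\mathbb E\tr\rho_A^2\le(4/5)^{m(A)}$. By \eqref{graph} the tree has a
node with $m(A_u)\ge cc(G)/3$. Now $F$ is at most the sum of the $\chi$
largest eigenvalues of $\rho_{A_u}$, which is at most
$(\chi\tr\rho_{A_u}^2)^{1/2}$. Concavity of the square root gives
\eqref{approx}.

Some limits of these results should be noted. Circuits that are hard to
contract but produce little entanglement, such as the classical
circuits mentioned in \cite{yoran}, still exist. By \eqref{main} they
form a set of measure zero in every layout. Our lower bounds apply to
representations of the output state and do not exclude simulation
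methods of other kinds. Finally, \eqref{main}, \eqref{fixed} and
\eqref{cliff} allow the tree to depend on the gates, whereas
\eqref{approx} does not. We leave open whether every layout admits
gates whose output needs bond dimension $2^{\Omega(cc(G))}$ on all
trees even when a constant error is allowed.

\end{document}
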